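\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\proj}{proj}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}

\title[Combinatorial Gap Theorem by pigeonhole]{Combinatorial Gap Theorem\\ by the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barto and Kozik proved that short, weakly consistent lists of partial assignments can be decoded, in polynomial time, into a global assignment. Their Combinatorial Gap Theorem, their Baby PCP Theorem, and their reductions between Promise CSPs all rest on this result.

We give a one-page proof of the result in full, including an arbitrary number of layers and the decoding algorithm. The proof repeats a single step, and its only tool is a pigeonhole principle for families of sets. It also yields explicit arities that do not depend on the domain.
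\end{abstract}

\maketitle

\section{Introduction}

Carole claims that a certain system of constraints $\Phi$ can be satisfied. Its variables form a set $V$, they take values in $A$, and no constraint mentions more than $m$ of them; in short, $\Phi$ is an \emph{$m$-CSP instance}. Paul doubts her claim and questions her about all sets of $k_0$ variables and all sets of $k_1$ variables, where $k_0>k_1$. She may hedge, within two rules:
\begin{enumerate}
  \item her answer for a set $U$ is a list of at most $d$ \emph{partial solutions}, that is, maps $U\to A$ satisfying the constraints that lie inside $U$;
  \item whenever one set in question contains another, some entry on the list of the larger set extends some entry on the list of the smaller one.
\end{enumerate}
Should Paul be convinced if she keeps to the rules? Can he extract a solution from what he has heard?

This game is due to Barto and Kozik~\cite{BK22}, who answered both questions positively for suitable $k_0,k_1$ depending on $A$, $m$, and $d$. Their Main Theorem goes further. It makes no reference to $\Phi$, it allows $r+1$ sizes $k_0,\dots,k_r$, and it asks for only one agreement along each chain of $r+1$ nested sets. We give a short proof of that theorem, with
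\[
  k_i=(3m)^{rd^2(r+1-i)}
\]
for every domain $A$.

\subsection{Earlier proofs}

The Main Theorem can replace the PCP Theorem in many hardness proofs, for instance for approximate hypergraph coloring~\cite{Wro22}, and it provides general reductions between Promise CSPs~\cite{BK22,DO23}.

The original proof is an induction on the vector of list sizes $(d_0,\dots,d_r)$. It either finds a solution, or passes to a new two-layer system with list sizes $(d_i,1)$, or rebuilds all the layers at smaller arities so as to decrease $d_0$. The rebuilding needs a coordinated family of extension maps, and consistency has to be verified again afterwards. The arities come from nested recurrences involving binomial coefficients and powers of $|A|$. Bodor~\cite{Bod26} adapts this proof to set theory without the full axiom of choice.

The closest later work we know of is by Guruswami, Ren, and Sandeep~\cite{GRS24}. They remove the dependence on $|A|$ for binary CSPs and two layers, in a formulation where any two sets, nested or not, must have entries agreeing on their intersection. They keep the strategy of rebuilding the system with shorter lists, and use two inductions, each with two cases.

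\subsection{The new proof}

We never change the lists or the arities. Instead, Paul numbers the entries on each list and tries to catch Carole breaking the second rule. For each of the two sizes he keeps a family of candidate sets, and takes care that every small set of variables stays inside some candidate.

He deals with one pair of positions at a time, say the $p$-th entries for the large sets and the $q$-th entries for the small ones. From the former he reads off a global assignment. If it is not a solution, then the pigeonhole principle lets him discard candidates so that all remaining $p$-th entries differ from all remaining $q$-th entries at one fixed variable. Further discarding cannot undo this. If he got through all $d^2$ pairs, any two nested candidates would expose Carole. Hence one of the assignments he tried was a solution. With more layers there are simply more pairs to go through.

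Several ingredients have earlier sources. Covering families abstract the properties $P$ and $Q$ of~\cite{BK22}. The union of witnesses that proves Proposition~\ref{prop:pigeon} is used there as well, and so is the idea of playing values present in one layer against values absent from another. Independence of the domain was first obtained in~\cite{GRS24}. Our way of getting it resembles the classical fact that a hypergraph which is not 2-colorable has two edges meeting in exactly one vertex~\cite[\S13]{Lov79}. What is new is to separate single entries by passing to subfamilies. This removes the induction on list sizes and all the auxiliary systems.

The proof is in Section~\ref{sec:proof}. It uses no outside results and can be read directly after the statement of Theorem~\ref{thm:main}.

\section{Main Theorem}

We use the terminology of~\cite{BK22}. The set of variables $V$ and the domain $A$ are finite, all numerical parameters are positive integers, and $\proj_X$ denotes restriction to $X$, both of maps and of sets of maps.

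A \emph{partial assignment system of arity $k$}, or \emph{$k$-PAS}, $\I$ attaches a nonempty set $\I(U)\subseteq A^U$ to each $U\in\binom Vk$. Its \emph{value} is $\max_U|\I(U)|$. A map $s\colon V\to A$ is an \emph{$m$-solution} of $\I$ if for each $X\in\binom Vm$ there is $U\in\binom Vk$ with $X\subseteq U$ and $\proj_X s\in\proj_X\I(U)$.

Consider PASes $\I_0,\dots,\I_r$ over the same $V$ and $A$, with arities $k_0\geq\dots\geq k_r$, where $|V|\geq k_0$.\footnote{The last assumption is tacit in~\cite{BK22}. For smaller $V$ there are no chains, and consistency would say nothing.} They form a \emph{consistent} sequence if each chain $U_0\supseteq\dots\supseteq U_r$ with $U_i\in\binom V{k_i}$ satisfies
\[
  \I_j(U_j)\cap\proj_{U_j}\I_i(U_i)\neq\emptyset\quad\text{for some } i<j.
\]

\begin{theorem}[Main Theorem]\label{thm:main}
Given $m,r,d$, put $k_i=(3m)^{rd^2(r+1-i)}$. Let $(\I_0,\dots,\I_r)$ be a consistent sequence of PASes over any domain $A$, of arities $k_0,\dots,k_r$, each of value at most $d$. Then some $\I_j$ has an $m$-solution. For fixed $m,r,d$, one can be found in time polynomial in $|V|$ and $|A|$.
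\end{theorem}

In~\cite{BK22} the arities and the polynomial are allowed to depend on $A$; otherwise the statement is the same. The answer to Paul's questions follows as it does there.

\begin{corollary}[Layered Combinatorial Gap Theorem]\label{cor:gap}
In the situation of Theorem~\ref{thm:main}, suppose that every $\I_i(U)$ consists of partial solutions to an $m$-CSP instance $\Phi$. Then $\Phi$ has a solution, which can be found in polynomial time.
\end{corollary}

\begin{proof}
Let $s$ be an $m$-solution of $\I_j$. The variables of any given constraint lie in some $X\in\binom Vm$. On $X$ the map $s$ agrees with a partial solution, so $s$ satisfies the constraint.
\end{proof}

\section{Baby Layered PCP Theorem over large domains}

Because the arities do not depend on $A$, the reduction of~\cite{BK22} to Layered Label Cover stays polynomial when the domain is a part of the input.

An instance of \emph{$r$-Layered Label Cover} has variables divided into layers $Y_0,\dots,Y_r$, a finite domain $A_x$ for each variable $x$, and maps $\psi_{xy}\colon A_x\to A_y$ for some pairs $x\in Y_i$, $y\in Y_j$ with $i<j$. It is \emph{solvable} if there are $a_x\in A_x$ with $\psi_{xy}(a_x)=a_y$ for all these pairs. A \emph{chain} is a tuple in $Y_0\times\dots\times Y_r$ whose every two members are joined by a map. The instance is \emph{weakly $d$-solvable} if there are nonempty sets $L_x\subseteq A_x$ of size at most $d$ such that each chain contains $x,y$ with $\psi_{xy}(L_x)\cap L_y\neq\emptyset$.

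\begin{corollary}\label{cor:llc}
For all $r$ and $d$, telling solvable instances of $r$-Layered Label Cover from those that are not weakly $d$-solvable is
\begin{enumerate}
  \item NP-hard, even with domain sizes bounded in terms of $r$ and $d$, and
  \item W[1]-hard, when parameterized by the number of variables.
\end{enumerate}
\end{corollary}

\begin{proof}
Take an $m$-CSP instance $\Phi$ and add unconstrained variables until $|V|\geq k_0$. Let $Y_i=\binom V{k_i}$, let $A_U$ be the set of partial solutions on $U$, and let $\psi_{UW}=\proj_W$ whenever $U\supsetneq W$. For fixed $m,r,d$ this takes polynomial time. The restrictions of a solution to $\Phi$ solve the new instance. Conversely, sets $L_U$ witnessing weak $d$-solvability form a consistent sequence of PASes, and then $\Phi$ is solvable by Corollary~\ref{cor:gap}.

For (1), start from 3-SAT; the new domains have at most $2^{k_0}$ elements. For (2), recall that deciding whether a graph has a $t$-clique is W[1]-hard with parameter $t$~\cite{DF95}. This problem is a 2-CSP with $t$ variables, so the number of new variables depends only on $t$, $r$, and $d$.
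\end{proof}

Part (1) is the Baby Layered PCP Theorem of~\cite{BK22}. Part (2) extends the Baby PIH theorem of~\cite{GRS24}, proved there for rectangular constraints, to constraints given by maps and to any number of layers.

\section{Conclusion}

For fixed $m$ and $r$, our arities are $2^{O(d^2)}$, and we do not claim that this is optimal. In their two-layer setting, Guruswami, Ren, and Sandeep~\cite{GRS24} obtain $2^{O(d\log d)}$. We lose a constant factor for each pair of list positions, so an improvement along our lines would have to separate many pairs at once. The question raised in~\cite{BK22}, whether a combinatorial argument can match the parameters of parallel repetition, is not settled here.

\section{Appendix: Proof of the Main Theorem}\label{sec:proof}

\subsection{Working with covering families}

A family of subsets of $V$ is \emph{$l$-covering} if every subset of $V$ with at most $l$ elements is contained in one of its members. Such a family is nonempty, and it is also $l'$-covering for all $l'\leq l$. If $|V|\geq k$, then $\binom Vk$ is $k$-covering. These families obey the following pigeonhole principle.

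\begin{prop}\label{prop:pigeon}
Let $X\subseteq V$ and let $\F$ be $(nl+|X|)$-covering. Suppose that each member of $\F$ containing $X$ belongs to at least one of the families $\F_1,\dots,\F_n$. Then some $\F_i$ is $l$-covering.
\end{prop}

\begin{proof}
Otherwise, for each $i$ there is a set $Z_i\subseteq V$ of size at most $l$ that is contained in no member of $\F_i$. Some member of $\F$ contains $X\cup Z_1\cup\dots\cup Z_n$. It belongs to no $\F_i$, a contradiction.
\end{proof}

\subsection{Separating two entries}

The next proposition is the step that we will repeat. It involves just one assignment per set.

\begin{prop}\label{prop:separate}
Let $\F$ be a $3ml$-covering family, with a map $f_U\in A^U$ chosen for each $U\in\F$. Let $\I$ be a $k$-PAS and let $\G\subseteq\binom Vk$ be a $3ml'$-covering family, with a map $g_W\in\I(W)$ chosen for each $W\in\G$. Then $\I$ has an $m$-solution, or there are $v\in V$ and $B\subseteq A$ such that
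\begin{align*}
  \F(v,B)&:=\{U\in\F : v\in U,\ f_U(v)\in B\} &&\text{is $l$-covering, and}\\
  \G(v,B)&:=\{W\in\G : v\in W,\ g_W(v)\notin B\} &&\text{is $l'$-covering.}
\end{align*}
\end{prop}

\begin{proof}
We first define a map $s\colon V\to A$. Fix $v\in V$. The family $\F(v,A)$ is $l$-covering because $l+1\leq 3ml$. Let $B_v\subseteq A$ be inclusion-minimal such that $\F(v,B_v)$ is $l$-covering. Then $B_v\neq\emptyset$. Choose any $s(v)\in B_v$ and let $C_v$ be the complement of $B_v\setminus\{s(v)\}$ in $A$, so that
\[
  B_v\cap C_v=\{s(v)\}.
\]
By Proposition~\ref{prop:pigeon} with $X=\{v\}$ and $n=2$ (note that $2l+1\leq 3ml$), one of $\F(v,B_v\setminus\{s(v)\})$ and $\F(v,C_v)$ is $l$-covering. Minimality excludes the first. Thus both $\F(v,B_v)$ and $\F(v,C_v)$ are $l$-covering.

If $s$ is an $m$-solution of $\I$, we are done. If not, there is $X\in\binom Vm$ such that every $W\in\G$ containing $X$ has $g_W(v)\neq s(v)$ for some $v\in X$. This value $g_W(v)$ lies outside $B_v$ or outside $C_v$. Hence every such $W$ belongs to one of the $2m$ families
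\[
  \G(v,B_v),\quad \G(v,C_v)\qquad (v\in X).
\]
Since $2ml'+m\leq 3ml'$, Proposition~\ref{prop:pigeon} shows that one of them is $l'$-covering. It gives the required $v$ and $B\in\{B_v,C_v\}$.
\end{proof}

\subsection{Separating all entries, i.e., a proof of Theorem~\ref{thm:main}}

Enumerate each list, with repetitions if necessary, as
\[
  \I_i(U)=\{f^{i,1}_U,\dots,f^{i,d}_U\}.
\]
For each $i$ we maintain a number $l_i$ and an $l_i$-covering family $\F_i\subseteq\binom V{k_i}$. Initially $l_i=k_i$ and $\F_i=\binom V{k_i}$.

Go through the quadruples $(i,j,p,q)$ with $0\leq i<j\leq r$ and $1\leq p,q\leq d$, in any order. For each of them apply Proposition~\ref{prop:separate} with
\[
  \F=\F_i,\quad f_U=f^{i,p}_U,\quad l=\frac{l_i}{3m},\qquad
  \I=\I_j,\quad \G=\F_j,\quad g_W=f^{j,q}_W,\quad l'=\frac{l_j}{3m}.
\]
If it gives an $m$-solution of $\I_j$, stop. Otherwise replace $\F_i,\F_j$ by their subfamilies $\F(v,B),\G(v,B)$, and $l_i,l_j$ by $l,l'$. Each layer takes part in exactly $rd^2$ quadruples. Therefore every $l_i$ remains an integer, and $l_i\geq k_i/(3m)^{rd^2}=k_{i+1}$ throughout, where $k_{r+1}=1$.

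Suppose that no step gives an $m$-solution. From the final families choose any $U_r\in\F_r$ and then, for $i=r-1,\dots,0$, a set $U_i\in\F_i$ containing $U_{i+1}$. This is possible because $\F_i$ is $k_{i+1}$-covering. By consistency, there are $i<j$ and $p,q$ with
\[
  \proj_{U_j}f^{i,p}_{U_i}=f^{j,q}_{U_j}.
\]
But $U_i$ and $U_j$ survived the step $(i,j,p,q)$. For the $v$ and $B$ of that step we thus have $v\in U_j$, $f^{i,p}_{U_i}(v)\in B$, and $f^{j,q}_{U_j}(v)\notin B$. This contradiction shows that some step gives an $m$-solution.

It remains to bound the running time for fixed $m,r,d$. There are at most $\binom{r+1}2d^2$ steps. Whether a family is $l$-covering, and whether a map is an $m$-solution, can be tested in polynomial time by inspecting sets of at most $k_0$ variables. Since $\F(v,B)$ grows with $B$, a minimal $B_v$ is found in one pass through $A$: start with $B=A$, and delete an element whenever $\F(v,B)$ stays $l$-covering without it. A step then tests $s$ and, if necessary, the families $\G(v,B_v)$ and $\G(v,C_v)$ for $v\in V$. The total time is polynomial in $|V|$ and $|A|$. \qed

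\end{document}
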